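\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\re}{\mathbb{R}}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\numberwithin{equation}{section}

\title{\bf Fractional $p$-Laplacian diffusion without homogeneity. A sharp criterion for the fundamental solution and the asymptotic behaviour}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fractional $p$-Laplacian evolution in $\ren$ with the power $|z|^{p-2}z$ replaced by an odd function $\Phi$ that is convex for $z>0$. We determine when the mass alone governs the solutions. Under a regularity condition on $P=z\Phi'/\Phi$, the fundamental solution is unique if and only if $\int dz/\big(z(1+\log P)^3\big)$ diverges at infinity. All solutions of equal mass have the same long-time behaviour if and only if this integral diverges at zero. In the convergent case the flow carries an additional asymptotic invariant, a density on the circle. For $\Phi(z)=|z|^{p-2}z\,e^{|z|^\gamma}$ there is exactly one nonnegative fundamental solution of given mass if $\gamma=0$, an infinite-dimensional family if $0<\gamma<1$, and none if $\gamma\ge1$.
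\end{abstract}

\section{Introduction. The problem}

Let $N\ge1$, $\sigma>0$ and $K(x)=|x|^{-N-\sigma}$. This paper is about the equation
\begin{equation}\label{eq}
\partial_tu+\mathcal Lu=0,\qquad \mathcal Lu(x)=P.V.\int_{\ren}\Phi\big(u(x)-u(x')\big)K(x-x')\,dx',
\end{equation}
for $x\in\ren$ and $t>0$. We always assume
\begin{itemize}
\item[(H)] $\Phi\in C^1(\re)$ is odd, it is positive and convex on $(0,\infty)$, and its {\sl index} $P(z)=z\Phi'(z)/\Phi(z)$ satisfies $P\ge q$ on $(0,\infty)$ for some $q>\sigma-1$.
\end{itemize}
Convexity gives $P\ge1$, so the last condition is void if $\sigma<2$. The choice $\Phi(z)=|z|^{p-2}z$, $\sigma=sp$, with $p>2$ and $0<s<1$, is the evolution fractional $p$-Laplacian equation.

Equation \eqref{eq} generates a contraction semigroup $S_t$ in $L^1(\ren)$. By a {\sl solution} we mean a curve $u:(0,\infty)\to L^1(\ren)$ with $u(t+\tau)=S_tu(\tau)$. A {\sl fundamental solution of mass $M>0$} is a nonnegative solution of mass $M$ such that $u(t)\to M\delta_0$ weakly as $t\to0$.

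In the power case, V\'azquez \cite{V20} constructed a self-similar fundamental solution and proved that it attracts every integrable solution of the same mass. He left open whether there are other fundamental solutions, and he ended by asking which parts of the theory survive when $\Phi$ is not a power. We answer both questions, the second one for superlinear $\Phi$. The theory holds far beyond powers, but it breaks down at a precise threshold.

\subsection{Motivation and related equations}

A guiding principle of nonlinear diffusion is that a solution forgets everything except its mass. Read forwards in time, it says that solutions of equal mass approach each other. Read backwards, it says that a point mass produces only one solution. It was proved for the porous medium equation in \cite{FK,Pierre}, for the $p$-Laplacian equation in \cite{KV}, and for the fractional porous medium equation in \cite{V14}; see the survey \cite{V23}. Pierre's uniqueness theorem \cite{Pierre} for $u_t=\Delta\varphi(u)$ needs no homogeneity of $\varphi$. Long-time behaviour without homogeneity was studied for that equation in \cite{CDT}, and in \cite{CV} an oscillating $\varphi$ makes rescaled solutions wander between different profiles. The failure found here is of another kind: $\Phi$ is perfectly regular, and solutions of equal mass do not approach {\sl one another}.

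For the fractional $p$-Laplacian flow, the sublinear range is treated in \cite{V21}, and recent regularity results are in \cite{JSU,GJS}. A general existence framework for nonlinear nonlocal equations is given in \cite{KKK}. The limit $p\to\infty$ for integrable kernels leads to the sandpile models of \cite{AMRT}. The fractional Orlicz operators of \cite{FBS} differ from $\mathcal L$, since their nonlinearity acts on H\"older quotients. We know of no earlier result on the fundamental solutions of \eqref{eq} for non-homogeneous $\Phi$.

\subsection{Outline of the paper and main results}

Large values of $z$ govern the initial behaviour, and small values govern large times. We call $z=\infty$ and $z=0$ the two {\sl ends}, and put
$$
L(y)=\log P(e^{-y}),\qquad y\in\re .
$$
We say that $\Phi$ is {\sl doubling} at an end if $P$ is bounded near it. No other regularity is required in that case. We say that $\Phi$ is {\sl rapid} at an end if, near it, $L$ is $C^3$, tends monotonically to $+\infty$, and
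\begin{equation}\label{rapid}
|L^{(j)}(y)|\le C\,L(y)|y|^{-j}\quad(j=1,2,3),\qquad L''\ \text{is integrable},\qquad \lim L'>-1 .
\end{equation}
The deciding quantity is the integral
\begin{equation}\label{test}
\int\frac{dz}{z\,\big(1+\log P(z)\big)^{3}}\,.
\end{equation}

\begin{theorem}\label{thm.fs}
Assume {\rm(H)} and let $M>0$.

{\rm(i)} A fundamental solution of mass $M$ exists if $\Phi'/\Phi\to0$ at infinity. There is none if $\liminf_{z\to\infty}\Phi'/\Phi>0$.

{\rm(ii)} Let $\Phi$ be doubling or rapid at infinity. Then a fundamental solution of mass $M$ exists, and it is unique if and only if \eqref{test} diverges at infinity.

{\rm(iii)} Let $\Phi$ be rapid at infinity and let \eqref{test} converge there. Then to every nonzero $\phi\ge0$ in $L^1(\re/\mathbb Z)$ there corresponds a fundamental solution $u^\phi$ of mass $\int_0^1\phi$, in such a way that
$$
\sup_{t>0}\|u^\phi(t)-u^\psi(t)\|_1=\int_0^1|\phi-\psi| .
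$$
\end{theorem}

\begin{theorem}\label{thm.ab}
Assume {\rm(H)}, and let $\Phi$ be doubling or rapid at zero.

{\rm(i)} If \eqref{test} diverges at zero, any two solutions with data $u_0,\tilde u_0\in L^1(\ren)$, of any sign, satisfy
\begin{equation}\label{merge}
\lim_{t\to\infty}\|u(t)-\tilde u(t)\|_1=\Big|\int u_0-\int\tilde u_0\Big| .
\end{equation}
In particular, a fundamental solution attracts all solutions with its mass.

{\rm(ii)} If \eqref{test} converges at zero, then for all $M,\ve>0$ and $n\ge2$ there are $n$ nonnegative data in $C_c^\infty(\ren)$, each of mass $M$, whose solutions satisfy
$$
\|u_i(t)-u_j(t)\|_1\ge2M-\ve\qquad\text{for all }t\ge0,\ i\ne j .
$$
\end{theorem}

Powers are doubling, so the solution of \cite{V20} is the only fundamental solution of its equation. The positive statements also hold for nonlinearities like $\exp(\pm|\log z|^\gamma)$, $\gamma>1$, which are steeper than every power. If $\log P=|\log z|^\gamma$ near an end, with $0<\gamma<1$, they hold exactly for $\gamma\le1/3$. They fail at infinity for $|z|^{p-2}z\,e^{|z|^\gamma}$, $0<\gamma<1$, and at zero for $|z|^{p-2}z\,e^{-1/|z|}$.

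Here is the heuristic picture. When $P$ is large, the flux $\Phi(u(x)-u(x'))$ is appreciable only if $u(x)$ is close to the maximum $h=e^{-y}$ and $u(x')\lesssim h/P(h)$. Mass therefore jumps from a flat {\sl core} directly to a distant {\sl front}, and everything in between is frozen. The deposited mass waits until the maximum has come down to its level, and then it jumps again. In the variable $y$ it makes steps $L(y)+O(1)$, where the $O(1)$ is random. Its phase in this cycle has variance $\sum L_n^{-2}\approx\int L^{-3}dy$, and it is forgotten exactly when that sum is infinite.

Sections \ref{s.basic} and \ref{s.tail} collect the basic estimates, and Section \ref{s.ex} proves Theorem \ref{thm.fs}(i). Section \ref{s.doub} treats doubling nonlinearities. Section \ref{s.app} turns the picture above into approximate solutions, which are used in Section \ref{s.conv} for the convergent case and in Section \ref{s.div} for the divergent case. The proofs are completed in Section \ref{s.ab}.

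\medskip\noindent{\sc Notations.} We write
$$
a=\sigma/N,\quad \eta(z)=\frac{\Phi(z)}{\Phi'(z)}=\frac z{P(z)},\quad \delta u=u(x)-u(x'),\quad d\mu=K(x-x')\,dx\,dx' .
$$
{\sl Radial} means nonnegative, radially symmetric and nonincreasing in $|x|$. We write $A\approx B$ if $A/B$ lies between two positive constants. The symmetry $u(\lambda x,\lambda^\sigma t)$ allows us to take $M=1$.

\section{Basic theory}\label{s.basic}

We may assume $q\ge1$. By (H), $\Phi(\vartheta z)\le\vartheta^q\Phi(z)$ for $z>0$ and $0\le\vartheta\le1$. Hence
\begin{equation}\label{near}
\int_{|x|<R}\Phi\Big(\frac{z|x|}R\Big)\frac{|x|}R\,K(x)\,dx\le CR^{-\sigma}\Phi(z).
\end{equation}
Separating the cases $b\ge z\vartheta$ and $b<z\vartheta$, we also have
\begin{equation}\label{young}
\Phi(b)\vartheta\le\Phi(b)b/z+\Phi(z\vartheta)\vartheta\qquad(b,\vartheta\ge0,\ z>0).
\end{equation}

\subsection{The semigroup and the weak formulation}

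Let $\Psi'=\Phi$, $\Psi(0)=0$, and $\mathcal J(u)=\frac12\iint\Psi(\delta u)\,d\mu$. This functional is convex and lower semicontinuous on $L^2$, and it is finite on $W^{1,1}\cap W^{1,\infty}$ because $q+1>\sigma$. Its gradient flow is locally Lipschitz in $L^2$ for $t>0$, with $-u_t\in\partial\mathcal J(u)$ for a.e. $t$, see \cite{Brezis}. By convexity,
$$
\mathcal J(u-T(u-w))+\mathcal J(w+T(u-w))\le\mathcal J(u)+\mathcal J(w)\quad\text{if } T(0)=0,\ 0\le T'\le1 .
$$
Thus $\partial\mathcal J$ is completely accretive \cite{BC}: the flow preserves order, contracts all Lebesgue norms, and extends to a continuous semigroup $S_t$ in $L^1$. Solutions with data in $L^1\cap L^\infty$ will be called {\sl regular}.

Let $X$ be the linear space of all $\varphi\in L^1\cap L^\infty$ with $\mathcal J(\lambda\varphi)<\infty$ for some $\lambda>0$. If $u\in X$, then $X$ contains the Lipschitz functions of $u$ that vanish at $0$, and the Lipschitz functions of $(x,u(x))$ that vanish for large $|x|$. Since $\Psi$ need not be doubling, we check the weak formulation, using mollification as in \cite{Gossez}.

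\begin{lemma}
If $u$ is a regular solution, then for a.e. $t$ and all $\varphi\in X$,
\begin{equation}\label{weak}
\int u_t\varphi\,dx=-\frac12\iint\Phi(\delta u)\,\delta\varphi\,d\mu ,
\end{equation}
and the last integral converges absolutely.
\end{lemma}

\begin{proof}
Let $\varphi\in W^{1,1}\cap W^{1,\infty}$. Differentiating $\mathcal J$ along the segment from $u$ to $\varphi$ gives, by monotone convergence,
$-\int u_t(\varphi-u)\le\frac12\iint\Phi(\delta u)(\delta\varphi-\delta u)\,d\mu$.
The choice $\varphi=0$ shows that $\Phi(\delta u)\delta u\in L^1(\mu)$. Replacing $\varphi$ by $\lambda\varphi$ and letting $\lambda\to\pm\infty$ gives \eqref{weak}. For $\varphi\in X$, let $\varphi_n$ be its mollifications. Then
$\lambda|\Phi(\delta u)\delta\varphi_n|\le\Phi(\delta u)\delta u+\Psi(\lambda\delta\varphi_n)$.
By Jensen's inequality the last term is bounded by an average of diagonal translates of $\Psi(\lambda\delta\varphi)$, and these averages converge in $L^1(\mu)$ for small $\lambda$. So we may pass to the limit.
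\end{proof}

\subsection{$L^1$ dissipation and a priori bounds}

Following \cite[Section 5]{V20}, we define
$$
D(u,U)=\iint_{\{u>U\}\times\{u\le U\}}|\Phi(\delta u)-\Phi(\delta U)|\,d\mu .
$$
Let $u$ be a regular solution. Let $U(t)\in X$ be locally Lipschitz in $L^2$ and satisfy $U_t+\mathcal LU=\cR$ in the weak sense of \eqref{weak}. Test the difference of the equations with $H_\ve(u-U)$, where $H_\ve(z)=\min\{1,z_+/\ve\}$. The double integrand has a sign, and Fatou's lemma gives
\begin{equation}\label{kato}
\int(u-U)_+(t_2)+\int_{t_1}^{t_2}D(u,U)\,dt\le\int(u-U)_+(t_1)+\int_{t_1}^{t_2}\|\cR\|_1\,dt .
\end{equation}
The same holds with $u$ and $U$ interchanged. Also, \eqref{kato} holds for a constant $U>0$, with $\cR=0$.

\begin{lemma}
Every nonnegative solution with $\|u(t)\|_1\le1$ satisfies, for all $z>0$,
\begin{gather}
\|u(t)\|_\infty\le z\quad\text{if }\ t\ge Cz^{1-a}/\Phi(z/2),\label{smooth}\\
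\int_0^\infty\!\!\int\Phi\big((u-z)_+\big)\,dx\,dt\le Cz^{-a},\label{high}\\
\int_0^\infty\!\!\iint_{\{u\le z\}^2}\Phi(\delta u)\,\delta u\,d\mu\,dt\le2z .\label{low}
\end{gather}
\end{lemma}

\begin{proof}
Let $u$ be regular. Since $|\{u>z\}|\le1/z$, we have $\int_{\{u\le z\}}K(x-x')\,dx'\ge cz^a$ for every $x$. So \eqref{kato} with $U=z$ gives \eqref{high}. In the same way, for a moving level $h(t)$,
$$
\frac d{dt}\int(u-h)_+\le|\{u>h\}|\,\big(-\dot h-c\,h^a\Phi(h/2)\big).
$$
Solve $\dot h=-ch^a\Phi(h/2)$ with $h(0)=\|u_0\|_\infty$. Then $u\le h$, and \eqref{smooth} follows because $\Phi(z)/z$ is nondecreasing. Testing with $\min\{u,z\}$ gives \eqref{low}. By density \eqref{smooth} holds for $L^1$ data. Hence every solution is regular after any positive time, and the general case follows.
\end{proof}

By comparison, signed solutions are also regular after any positive time.

\subsection{Comparison by reflection}

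The next proof uses the rearrangement of terms of Chen and Li \cite{CL}.

\begin{lemma}\label{l.refl}
Solutions with radial data, and all fundamental solutions, are radial. If $u_0\ge0$ is supported in $B_{R_0}$, then $u(x',t)\le u(x,t)$ for a.e. pair with $|x'|>|x|+2R_0$.
\end{lemma}

\begin{proof}
Let $\Pi$ be a half-space, $\bar x$ the reflection of $x$ across $\partial\Pi$, $\bar u(x)=u(\bar x)$ and $w=\bar u-u$. We claim that $\int_\Pi w_+$ is nonincreasing in time. For $x,x'\in\Pi$ we have $K(x-\bar x')\le K(x-x')$ and $2w(x)=(w(x)-w(x'))+(w(x)-w(\bar x'))$. Hence $\varphi=H_\ve(w)1_\Pi\in X$. With primes denoting values at $x'$, the quantity $-2\int w_t\varphi$ is the integral over $\Pi\times\Pi$ of
$$
K(x-x')\big[\Phi(\bar u-\bar u')-\Phi(u-u')\big](\varphi-\varphi')+K(x-\bar x')\big[\Phi(\bar u-u')-\Phi(u-\bar u')\big](\varphi+\varphi').
$$
The first term is nonnegative, so it decreases if its kernel is replaced by $K(x-\bar x')$. After this change the coefficient of $K(x-\bar x')\varphi$ is
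$$
\Phi(\bar u-\bar u')-\Phi(u-\bar u')+\Phi(\bar u-u')-\Phi(u-u'),
$$
which is nonnegative where $\varphi>0$. The same is true for $\varphi'$. This proves the claim.

If $\Pi$ contains $B_{R_0}$ (in the first two cases, a neighbourhood of $0$), then $\int_\Pi w_+\to0$ as $t\to0$, so $\bar u\le u$ in $\Pi$. Finally, the bisector of $x$ and $x'$ is at distance at least $(|x'|-|x|)/2$ from the origin.
\end{proof}

\section{Tail behaviour and mass conservation}\label{s.tail}

Let $\chi_R=\min\{1,(|x|/R-1)_+\}$. For a radial solution, the flux across radius $R$ that originates outside $B_{R_0}$ is
$$
\mathcal T(R,R_0)=\iint_{R_0\le|x|<|x'|}\Phi(\delta u)\big(\chi_R(x')-\chi_R(x)\big)\,d\mu\ \ge0 .
$$
By \eqref{weak}, $\frac d{dt}\int(1-\chi_R)u=-\mathcal T(R,0)$.

\begin{lemma}\label{l.flux}
Let $u$ be a radial solution with $\|u\|_1\le1$, and let $\ve hR^N\ge1$. Then
$$
\int_{t_1}^{t_2}\mathcal T(R,R_0)\,dt\le C\ve+CR^{-\sigma}\Big(\frac{t_2\Phi(h)}{\ve h}+\int_{t_1}^{t_2}\!\!\int_{|x|\ge R_0}\Phi(u)\Big).
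$$
\end{lemma}

\begin{proof}
The pairs with $|x-x'|\ge R/2$ give the last term. In the other contributing pairs both points lie in $\{R/2<|x|<3R\}$, where $u\le CR^{-N}$. For them use \eqref{young} with $\vartheta=|x-x'|/R$ and $z=1/(\ve R^N)\le h$. By \eqref{low} and \eqref{near} they contribute at most $C\ve+Ct_2R^{N-\sigma}\Phi(z)$, and $\Phi(z)\le z\Phi(h)/h$.
\end{proof}

Letting $R\to\infty$ and then $\ve\to0$, we see that bounded radial solutions conserve mass. If $|u_0|\le\tilde u_0$ with $\tilde u_0$ radial, bounded and integrable, the two quantities $\int(\tilde u\pm u)=\|\tilde u\pm u\|_1$ are nonincreasing and have constant sum. By density, {\sl every solution conserves $\int u$}.

Suppose now that $\eta\ge\zeta>0$ at all values $z\ge h$ taken by $u$. By convexity $\Phi(z)\le2\Phi(z-\zeta/2)$ for such $z$. So \eqref{high} gives $\int_0^t\int\Phi(u)\le t\Phi(h)/h+C\zeta^{-a}$. Under the assumptions of Lemma \ref{l.flux} we obtain the tail estimate
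\begin{equation}\label{tail}
\int_{|x|>2R}u(t)\le\int_{|x|>R}u_0+C\ve+CR^{-\sigma}\Big(\frac{t\Phi(h)}{\ve h}+\zeta^{-a}\Big).
\end{equation}
For a fundamental solution the term with $u_0$ is absent.

\section{Existence and nonexistence of a fundamental solution}\label{s.ex}

\begin{proof}[Proof of Theorem \ref{thm.fs}{\rm(i)}]
Suppose $\eta\to\infty$ at infinity, and let $u_n$ have datum $1_{B_{1/n}}/|B_{1/n}|$. For each $t>0$ the functions $u_n(t)$ are radial, uniformly bounded by \eqref{smooth}, and tight by \eqref{tail}. By Helly's theorem and the contraction property, a subsequence converges in $L^1$ for all $t>0$ to a solution $u$ of mass $1$. Given $R$ and $\ve$, choose in \eqref{tail} first $\zeta$ large, then $h$ large, and then $t$ small. This shows that $u(t)\to\delta_0$.

Suppose instead that $\eta$ is bounded at infinity. Since $\eta(z)\le z$, it is bounded on $(0,\infty)$, so $\Phi(z+\lambda)\ge e^{c\lambda}\Phi(z)$ for $z,\lambda\ge0$. Let $u$ be a fundamental solution of mass $1$. By \eqref{high} with $z=1$,
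\begin{equation}\label{expo}
\int_0^\infty\!\!\int_{\{u>\lambda\}}\Phi(u-\lambda+1)\le Ce^{-c\lambda}\qquad(\lambda\ge2).
\end{equation}
Let $R\le1/4$ and test with $\chi_RH_\ve(u-\lambda)$. Since $u$ is radial, $\int\chi_R(u-\lambda)_+$ grows at most by the part of $\mathcal T(R,0)$ in which both points lie in $\{u>\lambda\}$. Put $r_0=R^{N+2}$. By \eqref{expo}, the pairs with $|x-x'|\ge r_0$ contribute at most $Cr_0^{-\sigma}e^{-c\lambda}$ in total. For the others use \eqref{young} with $\vartheta=|x-x'|/R$ and $z=R/r_0$, and then \eqref{low}, \eqref{near} and \eqref{expo}. We get
$$
\int_{|x|>2R}(u(t)-\lambda)_+\le CR+Cr_0^{-\sigma}e^{-c\lambda}.
$$
With $\lambda=R^{-1/2}$, the mass in $\{2R<|x|<4R\}$ is at most $CR^{1/2}$. Summing over dyadic radii gives $\int_{B_R}u(t)\le CR^{1/2}$ for all $t>0$. This contradicts $u(t)\to\delta_0$.
\end{proof}

If $\Phi$ is doubling or rapid at infinity then $\eta\to\infty$, so we also have existence in Theorem \ref{thm.fs}(ii).

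\section{Doubling nonlinearities}\label{s.doub}

From now on we treat the two ends together. At the end $z=0$, {\sl admissible} solutions are the regular radial solutions of mass $1$, and limits are taken as $t\to\infty$. At the end $z=\infty$, they are the fundamental solutions of mass $1$, and limits are taken as $t\to0$. The positive results will follow from the property
\begin{equation}\label{M}
\liminf\|u(t)-\tilde u(t)\|_1=0\quad\text{for all admissible }u,\tilde u .
\end{equation}

\begin{proposition}\label{p.doub}
Property \eqref{M} holds at an end where $\Phi$ is doubling.
\end{proposition}

\begin{proof}
Otherwise $w=u-\tilde u$ satisfies $\int w_+=\int w_-\ge2\gamma>0$ near that end. Define $h=h(t)$ by $t=h^{1-a}/\Phi(h)$. Apply \eqref{tail} with $\zeta=ch$, a small fixed $\ve$, and $R^N=A/h$ with $A$ large and fixed. Near the end both solutions have mass at most $\gamma$ outside $B=B_{2R}$, so $\int_Bw_\pm\ge\gamma$. Since $\Phi$ is odd and convex on $(0,\infty)$, we have $|\Phi(b)-\Phi(b')|\ge\Phi(|b-b'|/2)$. One of the sets $\{w>0\}$, $\{w\le0\}$ fills half of $B$. By Jensen's inequality and doubling,
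$$
D(u,\tilde u)\ge cR^{-\sigma}\min_\pm\int_B\Phi(w_\pm/2)\ge cR^{N-\sigma}\Phi\Big(\frac\gamma{2|B|}\Big)\ge c'h^{a-1}\Phi(h)=\frac{c'}t .
$$
This contradicts \eqref{kato}.
\end{proof}

\section{Construction of approximate solutions}\label{s.app}

Fix an end at which $\Phi$ is rapid. All statements refer to $y$ near that end. We write
$$
h=e^{-y},\qquad P=P(h)=e^{L},\qquad Y=y+L(y),\qquad \eta=\eta(h)=e^{-Y}.
$$
By \eqref{rapid}, $L'$ has a finite limit greater than $-1$. Hence $Y'\approx1$, $Y/y\approx1$, $L\le C|y|$, and $L(\xi)\approx L(y)$ for $y-C\le\xi\le Y+C$. We use the volume variable $v=|B_1||x|^N$.

\subsection{The front}

A small core of height $h$ feeds a distant point at a rate proportional to $\Phi(h-u)K\simeq\Phi(h)e^{-u/\eta}K$. This leads to the following ODE.

\begin{lemma}\label{l.front}
Let $\ell\in C^2(\re)$, with $|\ell'|\le\min\{1,a\}/(4+4a)$ and $\ell''$ bounded. Put $\rho=e^\ell$ and $\cV(\xi)=e^\xi\rho(\xi)$, and let $W(v,Y)$ solve
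\begin{equation}\label{front}
W_Y=e^{-Y}\big(\cV(Y)/v\big)^{1+a}\exp(-e^YW),\qquad W(v,-\infty)=0 .
\end{equation}
{\rm(i)} We have $-vW_v\approx W$ and $v^2|W_{vv}|\le CW$. Moreover $W(\cV(\xi),Y)\approx e^{-\xi}$ for $\xi\le Y$, and $W\approx e^{-Y}(\cV(Y)/v)^{1+a}$ for $v\ge\cV(Y)$.

\noindent{\rm(ii)} There are constants $f_*>0$, $b_1$, $b_2$, depending only on $a$, with the following property. If $|\ell'(\xi)|\le\ve\le1$ and $|\ell'(\xi+\tau)-\ell'(\xi)|\le\ve^2(1+|\tau|)^2$ for all $\tau$, then
\begin{align*}
e^\xi W(\cV(\xi),Y)&=f_*\big(1+b_1\ell'(\xi)\big)+O(\ve^2+e^{\xi-Y})\qquad(Y\ge\xi),\\
I(\xi):=\int_0^\infty W_Y(v,\xi)\,dv&=f_*\rho(\xi)\big(1+b_2\ell'(\xi)+O(\ve^2)\big).
\end{align*}
\end{lemma}

\begin{proof}
For $g$ with $g(0)=0$ and $|g'|\le a/4$, let $f=f[g]$ solve
$$
f'=\exp\big(a\tau+g(\tau)-e^\tau f\big),\qquad f(-\infty)=0 .
$$
Then $W(\cV(\xi),Y)=e^{-\xi}f[g_\xi](Y-\xi)$, where $g_\xi(\tau)=(1+a)(\ell(\xi+\tau)-\ell(\xi))$. For $\tau\le0$ the function $f$ is bounded, so $f\approx f'\approx e^{a\tau+g}$. For $\tau\ge0$ it follows that $f'\le C\exp(-ce^\tau)$ and $f\approx1$. This gives the size of $W$, and also $f'+|f''|\le Cf$.

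If $g$ depends on a parameter and dots denote derivatives with respect to it, then
$$
\dot f'+e^\tau f'\dot f=f'\dot g,\qquad \ddot f'+e^\tau f'\ddot f=f'\big[(\dot g-e^\tau\dot f)^2+\ddot g\big].
$$
The coefficient $e^\tau f'$ is positive, so
\begin{equation}\label{var}
|\dot f|\le\int_{-\infty}^\tau f'|\dot g|,\qquad |\ddot f|\le\int_{-\infty}^\tau f'\big[(\dot g-e^\tau\dot f)^2+|\ddot g|\big].
\end{equation}

Take $\xi$ as the parameter. Then $|\dot g|\le1/2$ and $|\ddot g|\le C$, so $|\dot f|\le f/2$ and $|\dot f'|+|\ddot f|\le Cf$. Thus $-\partial_\xi W=e^{-\xi}(f+f'-\dot f)\approx W$ and $|\partial_\xi^2W|\le CW$. Since $\log v=\xi+\ell(\xi)$, this proves (i).

For (ii), the assumptions give
$$
\big|g_{\xi-\tau}(\tau')-(1+a)\ell'(\xi)\tau'\big|\le C\ve^2(1+|\tau|)^2(1+|\tau'|)^3 .
$$
Apply Taylor's formula along the segment from $0$ to $g_{\xi-\tau}$, and bound the variations by \eqref{var}. Let $f_0=f[0]$, and let $f_1$ be the first variation at $g=0$ in the direction $(1+a)\tau$. Since always $f'\le Ce^{-3a|\tau|/4}$, with doubly exponential decay for $\tau>0$, we get
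\begin{gather*}
f[g_\xi](\infty)=f_0(\infty)+\ell'(\xi)f_1(\infty)+O(\ve^2),\\
f[g_{\xi-\tau}]'(\tau)=f_0'(\tau)+\ell'(\xi)f_1'(\tau)+O\big(\ve^2e^{-a|\tau|/2}\big).
\end{gather*}
The first line gives the first formula, with $f_*=f_0(\infty)$. Next,
$$
I(\xi)=\int_\re f[g_{\xi-\tau}]'(\tau)\,\rho(\xi-\tau)\big(1+\ell'(\xi-\tau)\big)\,d\tau ,
$$
and $\rho(\xi-\tau)(1+\ell'(\xi-\tau))=\rho(\xi)\big(1+(1-\tau)\ell'(\xi)+O(\ve^2e^{a|\tau|/3})\big)$. This gives the second formula.
\end{proof}

\subsection{The phase}

Put $c_*=b_2-b_1-\log f_*$ and define the {\sl phase} $\theta(y)$, up to a constant, by
$$
\theta'=\frac1{L+c_*}\cdot\frac{L'}{\log(1+L')},
$$
where the last factor is $1$ if $L'=0$. Let $\beta(y)=\int_y^{Y+c_*}|L''|$, which tends to $0$. On $[y,Y+c_*]$ the function $L'$ is constant up to $O(\beta)$, and $L+c_*$ agrees with its tangent line at $y$ up to a factor $1+O(\beta)$. Computing with the tangent line, we find
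\begin{equation}\label{abel}
\theta(Y+c_*)=\theta(y)+1+O(\beta),\qquad Y'\theta'(Y+c_*)=\theta'(y)\big(1+O(\beta)\big).
\end{equation}

Fix a smooth positive $1$-periodic function $\phi$, on which constants may now depend, and put $\omega=\phi(\theta)\theta'\approx1/L$. By Fubini's theorem $\int\beta/L\,dy\le C\int|L''|$, so \eqref{abel} shows that
\begin{equation}\label{inv}
|Y'\omega(Y+c_*)-\omega(y)|\quad\text{is integrable near the end.}
\end{equation}
By \eqref{rapid}, $|(\log\omega)^{(j)}|\le C\Lambda^{-j}$ for $j=1,2$, where
$$
\Lambda=L\ \text{ in general},\qquad \Lambda=|y|\ \text{ if }\phi\equiv1 .
$$
Near the end put $\rho(\xi)=\omega(\xi-b_1-\log f_*)/f_*$. Extend $\rho$ to $\re$ by cutting off $\ell'=(\log\rho)'$, so that Lemma \ref{l.front} applies. The hypothesis of part (ii) holds near the end with $\ve=C/\Lambda(\xi)$: for $|\tau|\le c\Lambda$ by the bound on $\ell''$, and for larger $\tau$ because $\ell'$ is bounded. Hence
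\begin{align}
I(Y)&=\omega(Y+c_*)\big(1+O(\Lambda^{-2})\big),\label{in}\\
e^{-\xi}\big|\{v:W(v,Y)>e^{-\xi}\}\big|&=\omega(\xi)\big(1+O(\Lambda^{-2}+e^{\xi-Y})\big),\qquad y-1\le\xi\le Y.\label{out}
\end{align}
To see \eqref{out}, let $W(\cV(\xi'),Y)=e^{-\xi}$. Then $\xi'=\xi+O(1)$, the left side equals $\rho(\xi')e^{\xi'-\xi}$, and $e^{\xi'-\xi}=f_*(1+b_1\ell'(\xi))+O(\Lambda^{-2}+e^{\xi-Y})$.

\subsection{The approximate solutions}

Define the core volume $V(y)$ by $W(V,Y)=h$. Let $r$ and $R$ be the radii of the balls of volumes $V$ and $\cV(Y)$. Then $hr^N\approx\eta R^N\approx1/L$ and $(R/r)^N\approx P$. We link $y$ to time by
\begin{equation}\label{clock}
\frac{dt}{dy}=\frac{Y'\eta\,\cV(Y)^{1+a}}{|B_1|^{1+a}\,V\Phi(h)}\approx\frac{hR^\sigma}{\Phi(h)} .
\end{equation}
The function $\Theta(y)=\eta^{1-a}L^{-a}/\Phi(h)$ satisfies $(\log\Theta)'=P+O(1)$, so $dt/dy\approx\Theta'$. At the end $z=\infty$ we normalize $t(-\infty)=0$. In both cases
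\begin{equation}\label{time}
t\approx\Theta(y)\approx\frac{\eta R^\sigma}{\Phi(h)},\qquad \cF:=\frac{\dot y}L\approx V\Phi(h)R^{-\sigma}.
\end{equation}
Dots now denote time derivatives. The quantity $\cF$ is the size of the flux from the core to the front. Since $\Theta$ does not depend on $\phi$, changing $\phi$ changes $y(t)$ by $o(1)$.

For $1/2\le k\le2$ define $h_k$ by $\Phi(h_k)=k^a\Phi(h)$, and put
$$
W_k(x,t)=W(v/k,Y),\qquad U_k=\min\{h_k,W_k\},\qquad C_k=\{W_k\ge h_k\}.
$$
The functions $U_k$ are radial, and continuous and strictly increasing in $k$. As $L$ is Lipschitz, $\eta(z)/\eta=1+O(|z-h|/h)$ and $\eta(z)\approx\eta$ for $z\approx h$. Therefore
$$
h_k=h+O(\eta),\qquad \dot h_k=-h\dot y\,(1+O(P^{-1})),\qquad |C_k|=kV(1+O(P^{-1})).
$$
Integrating $(\log\Phi)'=1/\eta(z)$, we also get
\begin{gather}
\Phi(h/2)\le e^{-cP}\Phi(h),\qquad \Phi(2h)\ge e^{cP}\Phi(h),\label{steep}\\
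\Phi\big((h_k-\zeta)_+\big)=k^a\Phi(h)\big(e^{-\zeta/\eta}+O(P^{-1}e^{-c\zeta/\eta})\big)\qquad(\zeta\ge0).\label{expand}
\end{gather}

For radial $u$ let $\mathcal N[u](\xi)=e^{-\xi}|\{u>e^{-\xi}\}|$ be the distribution of its mass over the levels. The map $\mathcal N$ preserves masses and $L^1$ distances. By \eqref{out} and Lemma \ref{l.front}(i),
\begin{equation}\label{shape}
\big\|\mathcal N[U_k]-k\,\phi(\theta)\theta'\,1_{[y,Y]}\big\|_{L^1(\re)}\to0 .
\end{equation}
By \eqref{abel}, $\int U_k\to k\int_0^1\phi$. The mass of $U_k$ in $B_{Cr}$ and outside $B_{R/C}$ is $O(1/L)$.

Finally, \eqref{front} and \eqref{clock} give
\begin{equation}\label{Wt}
\partial_tW_k=k^{1+a}Vm_k,\qquad m_k:=\Phi(h)e^{-W_k/\eta}K(x),\qquad k^aV\int m_k=\dot Y I(Y).
\end{equation}

\subsection{The error}

Let $r_0=cr$, with $c$ so small that $r_0\|\nabla U_k\|_\infty\le h/4$. Put $K_0=K1_{\{|x|\ge r_0\}}$ and $\nu=1/(2N)$. The next lemma says that only jumps from the core to the front matter.

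\begin{lemma}\label{l.pair}
For $k,l\in[1/2,2]$ we have $m_k\le C\Phi(h)(R+|x|)^{-N-\sigma}$ and
$$
\Big|\Phi\big((U_l(x')-U_k(x))_+\big)K_0(x-x')-l^a1_{C_l}(x')\,m_k(x)\Big|\le CE_l(x,x'),
$$
where
$$
E_l=\frac{\Phi(h)\,\alpha_l(x')}{(R+|x|)^{N+\sigma}}+\frac{\Phi(h/2)}h\big(U_2(x)+U_2(x')\big)K_0(x-x')
$$
for some $\alpha_l\ge0$ with $\int\alpha_l\le CP^{-\nu}V$. Moreover $\int\big(\sup_l\int E_l\,dx'\big)dx\le CP^{-\nu}\cF$.
\end{lemma}

\begin{proof}
For $|x|\le R$, Lemma \ref{l.front} gives $U_k\ge c\eta\,(R/(r+|x|))^N$ and $W_k\ge c\eta\,(R/|x|)^{N/2}$. Hence, for all $x$,
\begin{equation}\label{weight}
e^{-cU_k/\eta}(r+|x|)^{-N-\sigma}+m_k/\Phi(h)\le C(R+|x|)^{-N-\sigma},
\end{equation}
with an extra factor $P^{-1}$ on the right if $|x|\le\sqrt{rR}$.

If $U_l(x')\le h/2$, the second term of $E_l$ suffices, by convexity. Otherwise $|x'|\le Cr$, so $K_0(x-x')\le C(r+|x|)^{-N-\sigma}$. We use \eqref{expand} with $\zeta=h_l-U_l(x')+U_k(x)$, together with \eqref{weight}.

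If $x'\notin C_l$, we may take $\alpha_l=e^{-c(h_l-U_l(x'))/\eta}$. Its integral over $\{h/2<U_l<h_l\}$ is at most $CV/P$, because $-vW_v\approx h$ there. If $x'\in C_l$, we may take $\alpha_l=P^{-\nu}$. Indeed, for $|x|\le\sqrt{rR}$ both terms are small by \eqref{weight}, while for larger $x$ we have $U_k=W_k$ and $K_0(x-x')=K(x)(1+O(P^{-\nu}))$.

The last assertion follows from \eqref{time}, since the second term of $E_l$ has integral at most $Ce^{-cP}\Phi(h)h^{-1}r^{-\sigma}\le CLP^ae^{-cP}\cF$.
\end{proof}

\begin{proposition}\label{p.res}
Let $\cR_k=\partial_tU_k+\mathcal LU_k$. There is a function $e(y)$, integrable near the end, such that uniformly in $k$
$$
\|\cR_k\|_1\le\dot y\,\big(e(y)+CL^{-3}\big),\qquad\text{and}\qquad \|\cR_k\|_1\le\dot y\,\big(e(y)+CP^{-\nu}\big)\ \text{ if }\phi\equiv1 .
$$
\end{proposition}

\begin{proof}
Consider first the jumps $b=x'-x$ with $|b|<r_0$. Pairing $b$ with $-b$, the integrand is bounded by
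$$
\Phi'\big(h|b|/4r_0\big)\,\big|2U_k(x)-U_k(x+b)-U_k(x-b)\big|\,K(b).
$$
By Lemma \ref{l.front}(i), $D^2U_k$ is a measure of total variation at most $Chr^{N-2}$. So the second difference has $L^1$ norm at most $Chr^{N-2}|b|^2$. By $z\Phi'(z)\le\Phi(2z)$ and \eqref{near}, this part of $\mathcal LU_k$ has $L^1$ norm at most $Cr^{N-\sigma}\Phi(h/2)\le CP^{-\nu}\cF$. In particular the principal value converges in $L^1$.

For the other jumps write $\Phi(z)=\Phi(z_+)-\Phi((-z)_+)$ and apply Lemma \ref{l.pair} twice with $l=k$. Up to $L^1$ errors $O(P^{-\nu}\cF)$ we obtain, using \eqref{Wt},
$$
\mathcal LU_k=k^a1_{C_k}\int m_k-k^a|C_k|\,m_k=\frac{\dot YI(Y)}V\,1_{C_k}-\partial_tW_k .
$$
Moreover $\partial_tU_k=\dot h_k1_{C_k}+\partial_tW_k$, up to the term $1_{C_k}\partial_tW_k$, which is an admissible error by \eqref{weight}. Thus
$$
\|\cR_k\|_1\le C\dot y\,\big|Y'I(Y)-hV\big|+CP^{-\nu}\cF .
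$$
By \eqref{in} and \eqref{out} with $\xi=y$,
$$
|Y'I(Y)-hV|\le|Y'\omega(Y+c_*)-\omega(y)|+CL^{-1}(\Lambda^{-2}+P^{-1}).
$$
Now use \eqref{inv}, the bound $P^{-\nu}\le CL^{-2}$, and the integrability of $y^{-2}$.
\end{proof}

\section{The convergent case. Loss of uniqueness}\label{s.conv}

Suppose that \eqref{test} converges at the end under study. Then $\Phi$ is not doubling there, so it is rapid, and $L^{-3}$ is integrable. Write $U^\phi$ for the function $U_1$ built from $\phi$. By Proposition \ref{p.res}, its error $\|\cR\|_1$ is integrable in time up to the end. By \eqref{shape} and \eqref{abel},
\begin{equation}\label{iso}
\|U^\phi(t)-U^\psi(t)\|_1\to\int_0^1|\phi-\psi| ,
\end{equation}
and by \eqref{kato},
\begin{equation}\label{shadow}
\|S_{t-\tau}U^\phi(\tau)-U^\phi(t)\|_1\le2\int_\tau^t\|\cR\|_1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.fs}{\rm(iii)}]
By \eqref{shadow} and contraction, $S_{t-\tau}U^\phi(\tau)$ converges in $L^1$ as $\tau\to0$, for every $t>0$. The limit $u^\phi$ is a nonnegative solution, and $\|u^\phi(t)-U^\phi(t)\|_1\to0$ as $t\to0$. Since $R\to0$, it is a fundamental solution of mass $\int_0^1\phi$. The distance between two solutions is nonincreasing, so \eqref{iso} gives the stated identity for smooth positive $\phi,\psi$. The map $\phi\mapsto u^\phi$ then extends by density. The limits are uniform in $t$, so they are again fundamental solutions.
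\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ab}{\rm(ii)}]
Choose smooth positive $\phi_1,\dots,\phi_n$ with integral $M$ and mutual distances larger than $2M-\ve/2$. Take $\tau$ large, and approximate $U^{\phi_i}(\tau)$ in $L^1$ by nonnegative $C_c^\infty$ data of mass $M$. By \eqref{shadow} and \eqref{iso}, the corresponding solutions satisfy $\lim_{t\to\infty}\|u_i-u_j\|_1\ge2M-\ve$. By contraction the bound holds for all $t$.
\end{proof}

\section{The divergent case}\label{s.div}

\begin{proposition}\label{p.div}
Property \eqref{M} holds at an end where $\Phi$ is rapid and \eqref{test} diverges.
\end{proposition}

We take $\phi\equiv1$ and compare an admissible solution $u$ with the whole family $U_k$, in the way that Kruzhkov \cite{Kr} compares with all constants.

\subsection{Selection of good cycles}

We have $L'\to0$, since otherwise $L\approx|y|$ and \eqref{test} would converge. Divide the $y$-axis near the end into consecutive intervals $J_n$ of length $3L_n$, where $L=L_n(1+o(1))$ on $J_n$. Then $\sum L_n^{-2}=\infty$. Put
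$$
D(t)=\int_{1/2}^2D(u,U_k)\,dk,\qquad \cD_n=\int_{\{y(t)\in J_n\}}D(t)\,dt .
$$
By \eqref{kato} and Proposition \ref{p.res}, $\sum_{n\le m}\cD_n\le C+\sum_{n\le m}o(L_n^{-2})$. Hence
\begin{equation}\label{good}
L_n^2\,\cD_n\to0
\end{equation}
along a subsequence. Adding the dissipations, we can choose one subsequence for two admissible solutions. Let $t_n$ be the time at which $y=\inf J_n+2L_n$. It suffices to show that \eqref{good} implies
\begin{equation}\label{goal}
\|u(t_n)-U_1(t_n)\|_1\to0 .
\end{equation}

Define $\kappa(x,t)\in[1/2,2]$ by $u=U_\kappa$, with $\kappa=1/2$ if $u<U_{1/2}$ and $\kappa=2$ if $u>U_2$. Then
$$
D=\frac12\iint Q\,d\mu,\qquad Q(x,x')=\Big|\int_{\kappa(x)}^{\kappa(x')}|\Phi(\delta u)-\Phi(\delta U_k)|\,dk\Big| .
$$
We will show that $\kappa$ is nearly constant. For integers $j$ consider the shells $A_j=\{\cV(j)\le v\le\cV(j+1)\}$, of radius $\approx R_j$ and volume $\approx e^j/L$. Let $\pi_j$ be a Lipschitz probability density supported in $A_j^*=A_{j-1}\cup A_j\cup A_{j+1}$, with $\pi_j\ge c/|A_j|$ on $A_j$ and $\pi_j+R_j|\nabla\pi_j|\le C/|A_j|$.

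Call $j$ {\sl active} at time $t$ if $y\in J_n$ and $y+j_0\le j\le Y+1$, where $j_0$ is a large constant. On the five shells centred at an active $j$ we have $U_k=W_k\le h/2$ and $U_k\approx\partial_kU_k\approx e^{-j}$. Fix a smooth $\Gamma$ with $\Gamma'$ supported in $(2/3,3/2)$, and put
$$
\Gamma_j(t)=\int\pi_j\,\Gamma(\kappa)\,dx .
$$

\subsection{Variation in time}

\begin{lemma}\label{l.time}
Under \eqref{good}, $\displaystyle\int\sum_{j\ \rm active}|\dot\Gamma_j|\,dt\to0$.
\end{lemma}

\begin{proof}
By the chain rule,
$$
\dot\Gamma_j=\int\psi_j\,\big(u_t-\partial_tU_k|_{k=\kappa}\big),\qquad \psi_j=\frac{\pi_j\Gamma'(\kappa)}{\partial_kU_k|_{k=\kappa}}\in X .
$$
By Lemma \ref{l.front}(i), $|\psi_j|\le CL$ and $|\delta\psi_j|\le CL(|\delta\kappa|+\vartheta)$, where $\vartheta=|x-x'|/R_j$. We insert \eqref{weak} and split the pairs at $|x-x'|=r_0$.

{\sl Short jumps.} We estimate $|\Phi(\delta u)\delta\psi_j|$ when $\delta\psi_j\ne0$. Then $\kappa\in(2/3,3/2)$ at one of the two points, and $\vartheta$ is small because $j_0$ is large. We have
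$$
|\delta U_k|\le Ce^{-j}\vartheta,\qquad |\delta u|\ge ce^{-j}|\delta\kappa|-Ce^{-j}\vartheta .
$$
Choose $C_1$ so large that $|\delta\kappa|>C_1\vartheta$ implies $|\delta u|\ge2\sup_k|\delta U_k|$. For such pairs convexity gives $Q\ge\frac12|\Phi(\delta u)||\delta\kappa|$, so $|\Phi(\delta u)\delta\psi_j|\le CLQ$. If $|\delta\kappa|\le C_1\vartheta$ and $j_0$ is large enough, then $u=U_\kappa$ at both points and $|\delta u|\le Ce^{-j}\vartheta\le h\vartheta/2$. By \eqref{near} these pairs contribute at most $CL|A_j|R_j^{-\sigma}\Phi(h/2)$. Summing over $j$ and using \eqref{steep}, the short jumps contribute at most $CL(D+P^{-\nu}\cF)$.

{\sl Long jumps.} What remains of $\dot\Gamma_j$ is $\int\psi_jZ\,dx$, where
$$
Z(x)=\int\Phi\big(u(x')-u(x)\big)K_0(x-x')\,dx'-\partial_tU_k(x),\qquad k=\kappa(x).
$$
Where $\psi_j(x)\ne0$ we have $u(x)=U_k(x)$. For $0<\lambda<1/6$ and every $x'$,
\begin{equation}\label{sand}
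\Phi\big(U_{k-\lambda}(x')-U_k(x)\big)-\frac Q\lambda\le\Phi\big(u(x')-u(x)\big)\le\Phi\big(U_{k+\lambda}(x')-U_k(x)\big)+\frac Q\lambda .
\end{equation}
The upper bound is clear if $\kappa(x')\le k+\lambda$. Otherwise every $l\in[k,k+\lambda]$ lies between $\kappa(x)$ and $\kappa(x')$ and satisfies $U_l(x')-U_l(x)\le U_{k+\lambda}(x')-U_k(x)$, and we average over $l$. The lower bound is proved in the same way.

Now apply Lemma \ref{l.pair} with $l=k\pm\lambda$. The negative part of $\Phi(U_l(x')-U_k(x))K_0$ is also bounded by $CE_l$, because $U_k(x)\le h/2$. By \eqref{Wt}, $l^a|C_l|m_k=(1+O(\lambda+P^{-1}))\,\partial_tU_k$. Therefore
$$
|Z(x)|\le\frac1\lambda\int QK\,dx'+\frac{C(\lambda+P^{-1})V\Phi(h)}{(R+|x|)^{N+\sigma}}+C\sup_l\int E_l\,dx' .
$$

The shells overlap boundedly, so altogether
$$
\sum_{j\ \rm active}|\dot\Gamma_j|\le CL\big(D/\lambda+(\lambda+P^{-\nu})\cF\big).
$$
Since $\int\cF\,dt=\int_{J_n}dy/L\le C$, the choice $\lambda=\cD_n^{1/2}+L_n^{-2}$ finishes the proof.
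\end{proof}

\subsection{Passage from one shell to the next}

Let $\mathcal I_n$ be the set of integers $j$ with $[j,j+1]\subset Y(J_n)$. It has $O(L_n)$ elements.

\begin{lemma}\label{l.chain}
Every subsequence satisfying \eqref{good} has a further subsequence and a number $\bar\kappa\in[1/2,2]$ such that, for each $\Gamma$, we have $\Gamma_j(t)\to\Gamma(\bar\kappa)$ uniformly over $j\in\mathcal I_n$ and over the times at which $j$ is active.
\end{lemma}

\begin{proof}
While $Y\in[j,j+1]$, both $j$ and $j+1$ are active, and $U_k\approx\partial_kU_k\approx\eta$ on $G_j=A_j^*\cup A_{j+1}^*$. Take $x\in G_j$, and $x'$ in the ball $\{v\le V/3\}$, which lies in every core $C_k$. For $k$ strictly between $\kappa(x)$ and $\kappa(x')$, the function $u-U_k$ has opposite signs at the two points, so $|\delta u-\delta U_k|\ge c\eta|k-\kappa(x)|$. Also $|\delta U_k|=h+O(\eta)$, and $\Phi'\approx\Phi(h)/\eta$ in that range. Hence $Q\ge c\Phi(h)|\delta\kappa|^2$. Integrating over these pairs gives
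$$
D\ge c\,\cF\,\mathrm{Var}_j ,
$$
where $\mathrm{Var}_j$ is the variance of $\kappa$ with respect to the normalized Lebesgue measure of $G_j$.

The integral of $\cF$ over $\{Y\in[j,j+1]\}$ is $\approx1/L_n$. So this interval contains a time $\tau_j$ with $\mathrm{Var}_j(\tau_j)\le CL_n\int_{\{Y\in[j,j+1]\}}D\,dt$. By the Cauchy--Schwarz inequality,
$$
\sum_{j\in\mathcal I_n}|\Gamma_j(\tau_j)-\Gamma_{j+1}(\tau_j)|\le C\sum_{j\in\mathcal I_n}\mathrm{Var}_j(\tau_j)^{1/2}\le C(L_n^2\cD_n)^{1/2}\to0 .
$$
Together with Lemma \ref{l.time}, this shows that all the values $\Gamma_j(t)$ in the statement differ by $o(1)$. Let $i=\min\mathcal I_n$, and pass to a subsequence along which the mean of $\kappa(\tau_i)$ over $G_i$ has a limit $\bar\kappa$. Then $\Gamma_i(\tau_i)\to\Gamma(\bar\kappa)$.
\end{proof}

\subsection{Identification of the constant}

\begin{proof}[Proof of Proposition \ref{p.div}]
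It is enough to prove \eqref{goal} along the subsequences of Lemma \ref{l.chain}. Let $\hat t_n$ be the time at which $y=y(t_n)+\sqrt{L_n}$. For $t\in[t_n,\hat t_n]$, every integer in $[y+j_0,Y]$ is active and belongs to $\mathcal I_n$. The shells considered below have indices in that range.

Suppose $\bar\kappa\ge1$. Fix $k\in(2/3,1)$, and choose $\Gamma\ge0$ with $\Gamma=1$ on $[1/2,k]$ and $\Gamma(\bar\kappa)=0$. Then $u>U_k$ outside a fraction $o(1)$ of each shell. As $U_k$ has mass $O(1/L)$ outside these shells, $\int(U_k-u)_+\to0$. Letting $k\uparrow1$ gives $\int(U_1-u)_+\to0$. This is \eqref{goal}, because $\int U_1\to1=\int u$.

It remains to exclude $\bar\kappa<1$. In that case fix $k$ with $\max\{\bar\kappa,2/3\}<k<1$. For $t\in[t_n,\hat t_n]$ we have, in the same way, $u\le U_k$ outside a fraction $o(1)$ of each shell. Since $u$ is radial, $u\le Ce^{-j}$ on $A_{j+1}$. Moreover $u\le4h$, by \eqref{smooth}, \eqref{time} and \eqref{steep}. So each shell, and the ball that the shells enclose, carries mass $O(1/L)$, and
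$$
\int_{B_R}u\le k+o(1).
$$
We show that the missing mass has nowhere to be.

From now on $h,\eta,L,R$ refer to the time $t_n$, and hats refer to $\hat t_n$. Put $R_1=L^{2/N}R$. Near the end $\eta(z)$ is increasing, so \eqref{tail} applies with $\zeta=\eta$. (At the end $z=0$ we also use that $u$ is bounded and $\eta\to0$.) We have $t_n\Phi(h)/h\le CR^\sigma$ and $\eta^{-a}\approx L^aR^\sigma$. Taking $\ve=L^{-a/2}$ gives $\int_{|x|>2R_1}u(t_n)\to0$. Thus, with $\chi=\chi_{R/2}-\chi_{2R_1}$,
$$
\int\chi\,u(t_n)\ge1-k-o(1).
$$
At time $\hat t_n$ the support of $\chi$ is covered by $O(\log L)$ of our shells, so $\int\chi\,u(\hat t_n)\to0$.

On the other hand, $\chi\ge0$ vanishes in $B_{R/2}$ and $\chi_{R/2}$ is nondecreasing in $|x|$, so $\frac d{dt}\int\chi u\ge-\mathcal T(2R_1,R/2)$. Outside $B_{R/2}$ we have $u\le CR^{-N}\le CL\eta\le\hat h/2$. Apply Lemma \ref{l.flux} with the level $\hat h/2$ and $\ve=1/L$. By \eqref{time} and \eqref{steep},
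$$
\int_{t_n}^{\hat t_n}\mathcal T(2R_1,R/2)\,dt\le\frac CL+CL\,R^{-\sigma}\,\frac{\hat t_n\Phi(\hat h/2)}{\hat h}\le\frac CL+CL\Big(\frac{\hat R}R\Big)^\sigma e^{-c\hat P}.
$$
This tends to $0$, since $\hat R/R\le e^{C\sqrt L}$ and $\hat P\ge e^{L/2}$. We have reached a contradiction.
\end{proof}

\section{Uniqueness and asymptotic behaviour}\label{s.ab}

\begin{proof}[Proof of Theorem \ref{thm.fs}{\rm(ii)}]
If \eqref{test} diverges at infinity, Propositions \ref{p.doub} and \ref{p.div} give \eqref{M} as $t\to0$. By contraction, two fundamental solutions of mass $1$ coincide. If \eqref{test} converges, uniqueness fails by part (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ab}{\rm(i)}]
By the same propositions and contraction, \eqref{merge} holds for bounded radial data of equal mass.

Let $u_0\ge0$ be supported in $B_{R_0}$. Put $g(r)=\operatorname{ess\,sup}_{|x|>r}u(x,t)$ and $\underline u(x)=g(|x|+2R_0)$. The function $\underline u$ is radial, and by Lemma \ref{l.refl} we have $\underline u\le u(t)\le g(|x|)$. For $A>2R_0$ it follows that
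$$
\int u(t)\le|B_A|\,\|u(t)\|_\infty+(1-2R_0/A)^{1-N}\int\underline u .
$$
Since $\|u(t)\|_\infty\to0$, we get $\|u(t)-\underline u\|_1\to0$. So for large $t$, $u(t)$ is arbitrarily close to a bounded radial function of the same mass. By contraction and density, \eqref{merge} holds for all nonnegative data of equal mass. For unequal masses, add a nonnegative function to the lighter datum so that the masses agree, and use comparison and mass conservation.

Finally let $u$ change sign, and let $m_\pm$ be the limits of the nonincreasing quantities $\int u_\pm(t)$. Choose $\tau$ with $\int u_\pm(\tau)\le m_\pm+\ve$. By comparison $S_t(u_\pm(\tau))\ge u_\pm(\tau+t)$, so these two functions are within $\ve$ of each other in $L^1$. Hence
$$
\|S_t(u_+(\tau))-S_t(u_-(\tau))\|_1\ge m_++m_--2\ve .
$$
The left side tends to $|m_+-m_-|$ as $t\to\infty$, so $\min\{m_+,m_-\}=0$. Thus every solution is eventually close in $L^1$ to a function of one sign. If the signs for $u$ and $\tilde u$ agree, \eqref{merge} follows from the previous case. If they differ, it follows from mass conservation.
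\end{proof}

\section{Final comments}

\noindent$\bullet$ Theorem \ref{thm.fs}(iii) gives a large family of fundamental solutions, but not a classification. It is natural to conjecture that in the convergent case they correspond exactly to the finite positive measures on the circle.

\medskip\noindent$\bullet$ For unbounded $P$ the criterion has been proved only under \eqref{rapid}. An irregular index might lock the phase and lower the threshold. We have not treated sublinear $\Phi$, nor nonlinearities as flat as $\exp(-e^{1/z})$ at zero.

\medskip\noindent$\bullet$ For $\Phi=|z|^{p-2}z$ the cycle length $L=\log(p-1)$ is constant. Our picture suggests that, for fixed $sp$ and large $p$, the convergence to the self-similar solution is oscillatory, with a rate of order $(\log p)^{-3}$ in the variable $-\log\|u(t)\|_\infty$. We have not proved this.

\end{document}
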